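\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}

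\title{Effective generalized nonvanishing and the irregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a klt pair of dimension $d$, Kodaira dimension $k\geq0$ and irregularity $q$, and let $L$ be a nef divisor of nef dimension $n$. We determine all $(d,k,q,n)$ for which a bounded multiple of $K_X+\Delta+L$ is numerically equivalent to an effective integral divisor: this happens if and only if $k\leq1$, $n=0$, or $\max\{k,n\}\geq d-2$. We also determine when the bound is independent of $q$. In particular, for simply connected manifolds there is a bound in terms of $d$ if and only if $d\leq4$. The positive results use recent preprints of OpenAI and of Looper--Yap; the counterexamples do not.
\end{abstract}

\maketitle

\section{Introduction}

Divisors of the form $K_X+\Delta+L$ with $L$ nef appear on the base of any fibration whose fibres have Kodaira dimension zero. The basic question about them is whether they have sections. Lazi\'c and Peternell \cite{LP} proposed the following answer.

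\begin{conjecture}[Generalized Nonvanishing]\label{gnv}
If $(X,\Delta)$ is a projective klt pair with $K_X+\Delta$ pseudo-effective and $L$ is a nef $\bQ$-divisor, then $K_X+\Delta+L$ is numerically equivalent to an effective $\bQ$-divisor.
\end{conjecture}

Following Chang \cite{Ch}, we sort its cases by $d=\dim X$, $k=\kappa(K_X+\Delta)$, the irregularity $q=q(X)$, and the nef dimension $n=n(L)$. The following results are known.
\begin{itemize}
\item The conjecture holds if $d\leq2$, or if $d=3$ and $k>0$ (\cite{LP}).
\item For $k\geq0$, it holds if $n=1$; if $n=2$ and $d\leq5$; if $d=3$ and $q>0$; and if $k=0$, $n=d$ and $q\geq d-2$ (\cite{Ch}). Chang deduced from this all cases but one of the Iitaka conjecture in dimension seven.
\item Preprints of OpenAI from 2026 establish abundance \cite{O1}, minimal models of generalized pairs \cite{O2}, and generalized abundance \cite{O3}. Together they give Conjecture \ref{gnv} in full. The Iitaka conjecture has also been proved by OpenAI; see \cite{An} for another proof.
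\end{itemize}

These results do not say which multiple of $K_X+\Delta+L$ is needed. A uniform multiple is known when this divisor is big \cite[Theorem 1.3]{BZ}, and when $X$ is smooth and $\Delta=L=0$ \cite{O4}. We study the general case, with the following notation.
\begin{itemize}
\item $E_{d,k,q,n}$ is the statement: for every integer $p>0$ there is an integer $m>0$ such that, for all $(X,\Delta)$ and $L$ as in Conjecture \ref{gnv} with invariants $d,k,q,n$, with $p\Delta$ integral and $pL$ Cartier, $m(K_X+\Delta+L)$ is numerically equivalent to an effective \emph{integral} divisor.
\item $E_{d,k,*,n}$ is the same statement with $m$ independent of $q$.
\end{itemize}
Our main theorem decides all of these statements.

\begin{theorem}\label{main}
Let $0\leq k,n\leq d$ and $q\geq0$.
\begin{enumerate}
\item $E_{d,k,q,n}$ is true if and only if $k\leq1$, or $n=0$, or $\max\{k,n\}\geq d-2$.
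\item $E_{d,k,*,n}$ is true if and only if $k=0$, or $n=0$, or $\max\{k,n\}\geq d-1$.
\end{enumerate}
\end{theorem}

The failure in (1) cannot be repaired by fixing the fundamental group or by passing to an \'etale cover.

\begin{corollary}\label{sc}
The following statement is true if and only if $d\leq4$: there is $m>0$ such that $|m(K_X+L)|\neq\emptyset$ for every simply connected smooth projective $d$-fold $X$ with $\kappa(X)\geq0$ and every nef line bundle $L$ on $X$.
\end{corollary}

The positive cases come from the next theorem, which applies to all $(d,k,q,n)$ and produces the whole Iitaka fibration. We write $\nu$ for the numerical dimension $\kappa_\sigma(K_X+\Delta+L)$.

\begin{theorem}\label{pos}
Let $(X,\Delta)$ and $L$ be as in Conjecture \ref{gnv}, with $p\Delta$ integral and $pL$ Cartier. Let $e$ be the least degree of a generically finite dominant rational map from the Iitaka base of $K_X+\Delta$ to a rationally connected variety. Then there are $P\in\Pic^0(X)$ and a multiple $m$ of $p$, depending only on $d,p,e$, such that
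$$|m(K_X+\Delta+L+P)|$$
is non-empty and defines the Iitaka fibration of $K_X+\Delta+L+P$, whose base has dimension $\nu\geq\max\{k,n\}$. Moreover, $m$ can be taken to depend only on $d,p,q$ if $\nu=d-2$, and only on $d,p$ if $\nu\geq d-1$.
\end{theorem}

After a twist, $L$ is torsion on the general fibre $F$ of this fibration, and the problem is to decide when its order is bounded. The thresholds in Theorem \ref{main} come from families of abelian varieties of dimension $g$. If $L|_F$ is non-trivial, Riemann--Roch forces the top Chern class of the Hodge bundle to vanish. For $g=1$ the family is then isotrivial, and for $g=2$ its moduli vary in a curve of genus at most $q$. Complete curves of abelian surfaces and complete surfaces of abelian threefolds give the counterexamples.

The positive results rely on the preprints quoted in Theorems \ref{oai} and \ref{ly}, which we use as stated there. The counterexamples use only classical results. Section \ref{s:diag} follows the strategy by which OpenAI \cite{O4} bounds the order of $K_X$. In particular, the diagonal products and the comparison of vanishing orders with Seshadri constants are taken from there; we use a Wronskian in place of their Frobenius argument. Section \ref{s:eff} follows the approach of \cite{FM} and \cite{BZ}.

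Section \ref{s:pre} contains the preliminaries. Section \ref{s:fam} treats torsion in $\Pic^0(F)$, and Section \ref{s:diag} treats torsion modulo $\Pic^0(F)$. Theorem \ref{pos} is proved in Section \ref{s:eff}. In Section \ref{s:ex} we construct the counterexamples and prove Theorem \ref{main} and Corollary \ref{sc}.

\section{Preliminaries}\label{s:pre}

The ground field is $\bC$; as usual, results over $\bC$ also apply to geometric generic fibres. Pairs are projective with effective rational boundary, and $A_{X,\Delta}(E)$ denotes the log discrepancy. A \emph{Calabi--Yau pair} is a klt pair with $K_X+\Delta\sim_\bQ0$. Its Albanese map is surjective with connected fibres \cite[Theorem 0.1]{A05}. A \emph{fibration} is a surjective morphism of normal projective varieties with connected fibres. A \emph{birational contraction} is a birational map that extracts no divisor. Since klt singularities are rational, we identify the groups $\Pic^0$ of birational klt models. The word \emph{bounded} always refers to the data fixed in the statement being proved.

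\begin{theorem}[OpenAI]\label{oai}\leavevmode
\begin{enumerate}
\item An lc pair with pseudo-effective log canonical divisor has a good minimal model \cite[Theorem 11.1]{O1}.
\item A generalized lc $\bQ$-pair with pseudo-effective adjoint divisor has a minimal model \cite{O2}.
\item In Conjecture \ref{gnv}, if $K_X+\Delta+L$ is nef, then it is numerically equivalent to a semiample $\bQ$-divisor \cite{O3}.
\item For connected slc pairs of fixed dimension, with coefficients in a fixed finite rational set and $K_X+\Delta\sim_\bQ0$, there is a single integer $b>0$ with $b(K_X+\Delta)\sim0$ \cite[Theorem 1.2]{O4}, \cite{O5}.
\end{enumerate}
\end{theorem}

In the $\bQ$-factorial klt case, the models in (1) and (2) are reached by an MMP with scaling of an ample divisor \cite[Theorem 4.1]{HL}.

\begin{theorem}[{Looper--Yap \cite[Theorem 1.1]{LY}}]\label{ly}
Let $C$ be a smooth projective curve and $A$ an abelian variety over $\bC(C)$ with trivial $\bC(C)/\bC$-trace. The orders of the torsion points of $A(\bC(C))$ are bounded in terms of $\dim A$ and the gonality of $C$.
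\end{theorem}

We use the canonical bundle formula in the following form. Let $(X,\Delta)$ be klt, $f:X\to Z$ a fibration, and $\omega$ a rational $b$-canonical form with $\dv\omega+b\Delta$ vertical. For a prime divisor $E$ over $X$ put $a(E)=1+\frac1b\ord_E\omega$. If $E$ is vertical, then $\ord_E$ restricts on $\bC(Z)$ to $w_E\ord_Q$, for a positive integer $w_E$ and a prime divisor $Q$ over $Z$. We then say that $E$ lies over $Q$. On a birational model $Z'$ of $Z$ set
\begin{equation}\label{cbf}
t_Q=\min_{E\text{ over }Q}\frac{a(E)}{w_E},\qquad M_{Z'}=-K_{Z'}-\sum_{Q\subset Z'}(1-t_Q)Q .
\end{equation}
This is the moduli part of the klt-trivial fibration $(X,-\frac1b\dv\omega)\to Z$. It is nef on all sufficiently high smooth models \cite{A04}.

For the next lemma, compare \cite{O4}, where there is no horizontal boundary, and \cite{O6}, where $\dim X\leq4$.

\begin{lemma}\label{den}
There is a multiple $c$ of $b$, depending only on $\dim X$ and $b$, such that $ct_Q\in\bZ$ for all $Q$.
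\end{lemma}

\begin{proof}
Cutting by general hyperplanes, we may assume that $Z$ is a smooth curve. Let $z$ be a uniformizer at $Q$. On a log resolution, give each horizontal divisor $E$ the coefficient $\max\{0,1-a(E)\}$, and add the reduced fibre over $Q$. This pair becomes klt after subtracting a small multiple of the fibre, so an MMP over $Z$ ends with a good minimal model \cite[Theorem 2.12]{HX}. Rename the result $(X,\Delta+R)$, with $R$ the reduced fibre. It is $\bQ$-factorial and dlt, and $b\Delta$ is integral. The divisor $\frac1b\dv\omega+\Delta+R$ is $\bQ$-linearly trivial over $Z$ and effective on the generic fibre, so near $R$ it equals $tf^*Q$ for some $t$. From $a(E)=A_{X,\Delta+R}(E)+tw_E$ we get $t=t_Q$.

Adjunction gives a connected slc pair $(R,\Delta_R)$ with $K_R+\Delta_R\sim_\bQ0$. Its coefficients lie in a fixed DCC set, hence in a fixed finite set \cite[Theorem 1.5]{HMX14}. By Theorem \ref{oai}(4), $\cO_R(c(K_R+\Delta_R))$ has a generator $\sigma$ for a fixed multiple $c$ of $b$. Write $ct=j/r$ in lowest terms. Since $btf^*Q$ is integral, $r$ divides all multiplicities of $f^*Q$. The form $\theta=z^{-j}\omega^{rc/b}$ generates $\cO_X(rc(K_X+\Delta+R))$ near $R$, so it restricts to a constant multiple of $\sigma^r$.

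Let $\pi:\tilde X\to X$ be the normalized base change given by $z^{1/r}$. Near $R$ it is \'etale in codimension one, and it is the cover extracting an $r$-th root of $\theta$. Let $R^0$ be the part of $R$ in the snc locus of $(X,\Delta+R)$. Because of $\sigma$, the set $\pi^{-1}(R^0)$ is a disjoint union of $r$ copies of $R^0$.

On the other hand, $\tilde X$ is Cohen--Macaulay and has connected fibres, so $\pi^{-1}(R)$ is connected in codimension one. The intersection of two of its components is a union of lc centres. These map to lc centres of the dlt pair, whose generic points lie in $R^0$. Thus $\pi^{-1}(R^0)$ is connected, and $r=1$.
\end{proof}

\begin{definition}
A \emph{base} of a normal projective variety $X$ is the target, up to birational equivalence, of the Iitaka fibration of an effective Weil divisor. Equivalently, its function field is the fraction field of $H^0(U,\cO_U)$ for a non-empty open set $U\subset X$.
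\end{definition}

\begin{lemma}\label{bases}
Let $(X,\Delta)$ be a Calabi--Yau pair.
\begin{enumerate}
\item Every base of $X$ is represented by a fibration $X'\to Z$, where $X\dashrightarrow X'$ is a birational contraction and $(X',\Delta')$ is Calabi--Yau.
\item For any such fibration, either $Z$ is klt with $K_Z\sim_\bQ0$, or there are a birational contraction $Z\dashrightarrow Z'$ and a $\bQ$-factorial klt Mori fibre space $Z'\to Z_1$. In the second case $Z_1$ is a base of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a small $\bQ$-factorialization and then a good minimal model of $(X,\Delta+\delta D)$, where $D$ defines the base and $0<\delta\ll1$. For (2), there is a Calabi--Yau pair $(Z,\Delta_Z)$ by \cite[Theorem 0.2]{A05}. If $\Delta_Z\neq0$, run a $K$-MMP on a small $\bQ$-factorialization. The last claim holds because $H^0(U,\cO_U)$ is unchanged by taking preimages under fibrations and by removing subsets of codimension two.
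\end{proof}

Finally, suppose that a nef $\bQ$-Cartier divisor is vertical for a fibration. On suitable birational models it is then the pullback of a nef $\bQ$-divisor. Indeed, we can make the fibration equidimensional over a smooth variety and apply Zariski's lemma over each point of codimension one (cf.\ \cite[Lemma 3.1]{LP}).

\section{Torsion line bundles on the fibres of a fibration}\label{s:fam}

Let $\bV$ be a polarizable torsion-free integral variation of Hodge structure of type $\{(1,0),(0,1)\}$ on a smooth variety $U$, with fibre $V$. Let $\tau(\bV)$ be the exponent of the group of components of $(V_\bR/V)^{\pi_1(U)}$. It does not change when $U$ is shrunk.

\begin{lemma}\label{tau}\leavevmode
\begin{enumerate}
\item If the monodromy is finite, $\tau(\bV)$ is bounded in terms of the rank.
\item If $U$ has a generically finite dominant rational map of degree $e$ to a rationally connected variety, $\tau(\bV)$ is bounded in terms of the rank and $e$.
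\item Let $U\to R$ be dominant with connected general fibre $U_r$. Let $\bV_0$ be the variation on an open subset of $R$ formed by the invariants of $\pi_1(U_r)$. Then $\tau(\bV)$ divides $\tau(\bV|_{U_r})\tau(\bV_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The monodromy group $\Gamma$ has bounded order by Minkowski's theorem. For an invariant point $x$, the point $|\Gamma|x$ lies in the image of $\sum_{\gamma\in\Gamma}\gamma$, which is a connected group of invariant points.

(2) We may assume that $U$ is finite \'etale over an open subset $U'$ of a smooth projective rationally connected variety. By \cite{K00}, some open subset of $\bP^1$ maps to $U'$ inducing a surjection of algebraic fundamental groups. Its pullback to $U$ is a connected curve $C$ of gonality at most $e$, and $C\to U$ has the same property. The group of invariant points is the closure of its torsion, so we may replace $U$ by $C$. Now $\bV_\bR/\bV$ is an abelian scheme, whose constant part is the identity component of the invariants \cite{D}. The quotient by this part has trivial trace, and the group of components embeds in its group of torsion sections. Apply Theorem \ref{ly}.

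(3) The sheaf $\bV_0$ is a variation by the theorem of the fixed part. Multiplication by $\tau(\bV|_{U_r})$ sends an invariant point of $V_\bR/V$ to a $\pi_1(R)$-invariant point of $V_{0,\bR}/V_0$, and the claim follows.
\end{proof}

For a fibration $X\to Z$, let $\tau(X/Z)$ be $\tau(R^1f_*\bZ)$, computed over the smooth locus of a smooth model $f$. It is a birational invariant. Suppose that $X$ carries a klt pair. Then $V_\bR/V=\Pic^0(F)$ for the general fibre $F$, and by the invariant cycle theorem \cite{D} the identity component of the invariants is the image of $\Pic^0(X)$. Torsion sections of the relative Picard scheme are flat. Hence:
\begin{quote}
$(*)$ If a Weil divisor $D$ on $X$ restricts to a torsion element of $\Pic^0$ of the geometric generic fibre, then there is a torsion element $P\in\Pic^0(X)$ such that $\tau(X/Z)D-P$ is linearly equivalent to a vertical divisor.
\end{quote}

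\begin{proposition}\label{taucy}
If $(X,\Delta)$ is Calabi--Yau and $Z$ is a base of $X$, then $\tau(X/Z)$ is bounded in terms of $\dim X$.
\end{proposition}

\begin{proof}
The fibres have Calabi--Yau models, so the variation $\bV$ has rank at most $2\dim X$. Apply Lemma \ref{bases} repeatedly. We reach a fibration $X'\to R$ from a Calabi--Yau model, where $K_R\sim_\bQ0$ ($R$ may be a point), and $Z\dashrightarrow R$ is a composite of birational maps and Mori fibre spaces. The general fibre of the latter map is rationally connected \cite{GHS}.

The discriminant of $X'\to R$ is effective and its moduli part is b-nef. As $K_R\sim_\bQ0$, the moduli part is numerically trivial. By \cite[Theorem 3.3]{A05}, the family $X'\to R$ is generically a product after a generically finite base change. Thus the monodromy on $H^1$ of its fibres is finite. By the invariant cycle theorem, $\bV_{0,\bQ}$ is a quotient of this local system. The three parts of Lemma \ref{tau} now give the bound.
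\end{proof}

The next lemma explains the thresholds $d-1$ and $d-2$. It rests on the classical relations between the Chern classes of the Hodge bundle (see \cite{vdG}).

\begin{lemma}\label{rr}
Let $f:X\to Z$ be a fibration of smooth varieties whose general fibre $F$ is birational to an abelian variety of dimension $g\in\{1,2\}$. Assume that the period map of $R^1f_*\bZ$ has rank at least $g$. If $L$ is a line bundle with $L\sim_\bQ f^*L_Z$ for a $\bQ$-divisor $L_Z$, then $L|_F\sim0$.
\end{lemma}

\begin{proof}
Cutting by general hyperplanes, we may assume that $\dim Z=g$ and that the period map is generically finite. After a generically finite base change and a resolution, $L_Z$ is $\bQ$-linearly equivalent to a Cartier divisor. Subtracting its pullback, we may assume that $L$ is torsion, so that it is defined on every smooth model of $X$. After a further base change and change of model, $f$ is an abelian scheme outside an snc divisor, with unipotent local monodromy.

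Let $\bE$ be the Hodge subbundle of the canonical extension of $R^1f_*\bC$. Then $R^if_*\omega_{X/Z}\cong\bigwedge^{g-i}\bE$ by \cite[II, Theorem 2.6]{K86}, and Riemann--Roch on $Z$ gives
$$\chi(X,\omega_X)=\sum_i(-1)^i\chi\Bigl(Z,\omega_Z\otimes\textstyle\bigwedge^{g-i}\bE\Bigr)=c_g(\bE).$$
The bundle $\det\bE$ is nef and big, because the period map is generically finite. The canonical extension has vanishing rational Chern classes and is an extension of $\bE^\vee$ by $\bE$, so $2c_2(\bE)=c_1(\bE)^2$. Hence $c_g(\bE)>0$ for both values of $g$.

If $L|_F$ is non-trivial, it has no cohomology. The sheaves $R^if_*(\omega_X\otimes L)$ are torsion-free, by \cite[I, Theorem 2.1]{K86} applied to the \'etale cover defined by $L$. So they vanish, and $\chi(\omega_X)=\chi(\omega_X\otimes L)=0$. This is a contradiction.
\end{proof}

\section{Torsion divisors on Calabi--Yau pairs via diagonal products}\label{s:diag}

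Let $H$ be an ample divisor on a $d$-dimensional variety. Let $\eps(H)$ be its Seshadri constant at a very general point $x$, and let $\gamma(H)$ be the supremum of $\mult_xD$ over all effective $D\sim_\bQ H$. Then
\begin{equation}\label{ineq}
\eps(H)\leq(H^d)^{1/d}\leq\gamma(H).
\end{equation}
In this section, $\lesssim$ means inequality up to a positive factor depending only on $d$.

\begin{lemma}\label{gap}
Let $W$ be a klt projective variety of dimension $d$ with $K_W\sim_\bQ0$. Let a finite group $\Gamma$ act on $W$, preserving the class of an ample divisor $H$. Assume that for every $\Gamma$-equivariant dominant rational map $W\dashrightarrow Z$ with irreducible general fibre and $0<\dim Z<d$, this fibre is of general type. Then $\gamma(H)\lesssim\eps(H)$.
\end{lemma}

\begin{proof}
Write $\gamma$ and $\eps$ for the two invariants. We take the very general points of $W$ to be those that are generic over a countable algebraically closed field of definition. Let $B_s(x)$ be the intersection of the supports of all effective $D\sim_\bQ H$ with $\mult_xD\geq s$. The differentiation lemma (\cite[Proposition 2.3]{EKL}; see also \cite{AI}) says that if $x$ is very general and $F$ is a component of $B_s(x)$ through $x$, then
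\begin{equation}\label{diff}
\mult_FD\geq\mult_xD-s\qquad\text{for every effective }D\sim_\bQ H.
\end{equation}
A curve $C\ni x$ with $H\cdot C<s\mult_xC$ lies in $B_s(x)$. So the non-decreasing function $\rho(s)=\dim_xB_s(x)$ takes values in $\{1,\dots,d-1\}$ for $\eps<s<\gamma$. We may assume that $\gamma>2^{d+1}\eps$. Then there is a rational $s$ with $\gamma/2^{d+1}<s<\gamma/2$ and $\rho(s)=\rho(2s)$. It suffices to show that $s\lesssim\eps$.

Let $F\ni x$ be a component of $B_s(x)$ of dimension $\rho(s)$. It is also a component of $B_{2s}(x)$. A very general point $y$ of $F$ is very general in $W$, and $B_s(y)\subset B_{2s}(x)$ by \eqref{diff}. Comparing dimensions shows that $F$ is the only component of $B_s(y)$ through $y$. Thus each very general point $y$ has a unique such component $F_y$, and $F_y=F_x$ for very general $y\in F_x$. The rule $x\mapsto[F_x]$ defines an equivariant rational map to the Chow variety, with fibres $F_x$. By assumption, $F$ is of general type.

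The divisors defining $B_{2s}(x)$ cut out $F$ at its generic point, and have multiplicity at least $s$ there. After tie-breaking, $F$ is therefore an exceptional lc centre of an effective divisor $\Theta\sim_\bQ\lambda H$ with $\lambda\leq2d/s$. By subadjunction \cite[Theorem 8.6.1]{K07}, on the normalization of $F$ we have
$$\tfrac{3d}{s}H|_{F^\nu}\sim_\bQ K_{F^\nu}+\Theta_F,\qquad\Theta_F\geq0 .$$
On a resolution $\tilde F$, the system $|aK_{\tilde F}|$ is birational for some $a=a(d)$ \cite[Theorem 1.3]{HMX14}. Take a very general $y\in F$ and a curve $C\ni y$ with $H\cdot C<\min\{s,2\eps\}\mult_yC$. Then $C\subset F$, and some member of $|aK_{\tilde F}|$ passes through $y$ without containing $C$. Push it forward and add $a\Theta_F$. Intersecting with $C$ gives $\mult_yC\leq\frac{3ad}{s}H\cdot C$, so $s\leq6ad\eps$.
\end{proof}

\begin{lemma}\label{wr}
Let $V$ be a canonical projective variety of dimension $d$ with $K_V\sim_\bQ0$, and let $Y\to V$ be a connected quasi-\'etale Galois cover with abelian group $G$. Let $W=(Y\times Y)/G$ for the diagonal action. For $H$ ample on $V$, let $H_W$ be the pullback of $\mathrm{pr}_1^*H+\mathrm{pr}_2^*H$ under $W\to V\times V$. Then $\eps(H_W)\lesssim\gamma(H)$.
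\end{lemma}

\begin{proof}
Both sides are homogeneous in $H$, and $V$ is not uniruled. By \cite{Mi}, we may assume that $H$ is very ample and that $\Omega_V|_C$ is nef, where $C\subset V_\reg$ is a general intersection of $d-1$ members of $|H|$. As it has degree zero, this bundle and its symmetric powers are semistable of slope zero.

Fix a rational number $0<\eta<\eps(H_W)$. For $l$ large and divisible, $lH_W$ separates $j$-jets at a general point, where $j=\eta l$. The bundle of $j$-jets has rank $\rho=\binom{j+2d}{2d}$.

The map $W\to V\times V$ is Galois with group $G$, and is \'etale over $V_\reg\times V_\reg$. The diagonal of $Y$ gives a copy $D\subset W$ of $V_\reg$ with conormal bundle $\Omega_{V_\reg}$. Vanishing to order $4j$ along $D$ therefore imposes at most
$$h=\sum_{i<4j}h^0\bigl(V_\reg,\Sym^i\Omega_V\otimes\cO(2lH)\bigr)$$
conditions on $H^0(W,lH_W)$. To estimate $h$, filter by the order of vanishing along $C$, whose conormal bundle is $\cO_C(-H)^{\oplus(d-1)}$. A semistable bundle of slope $\mu$ on $C$ has no sections if $\mu<0$, and otherwise has $h^0$ at most $\mu+1$ times its rank. Hence
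$$h\leq\binom{4j+d}{d}(2l+1)^{d-1}(2lH^d+1)\lesssim j^dl^dH^d .$$
If $h\geq\rho/2$, this gives $\eta^d\lesssim H^d\leq\gamma(H)^d$.

Suppose that $h<\rho/2$. Choose $\rho$ eigensections for $G$ whose $j$-jets are independent at a general point. Their Wronskian is a non-zero eigensection of the determinant of the jet bundle. This determinant is $\rho lH_W$ plus a multiple of $K_W$. So the divisor of the Wronskian descends to an effective divisor $R\sim_\bQ\rho l(\mathrm{pr}_1^*H+\mathrm{pr}_2^*H)$ on $V\times V$.

The span of our sections has a basis in which at least $\rho/2$ members vanish to order $4j$ along $D$. Their $j$-jets vanish to order at least $3j$. Hence $R$ has multiplicity at least $3j\rho/2$ along the diagonal. Restricting to $V\times\{v\}$ for very general $v$ gives $\gamma(H)\geq3\eta/2$.
\end{proof}

\begin{proposition}\label{tors}
There is $N=N(d,p)>0$ with the following property. If $(X,\Delta)$ is a Calabi--Yau pair of dimension $d$ with $p\Delta$ integral, and $T\sim_\bQ0$ is a Weil divisor, then $NT$ is Cartier and its class lies in $\Pic^0(X)$.
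\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. By the negativity lemma, a numerically trivial divisor is principal if its pushforward under a birational contraction is principal. So the conclusion is unaffected by birational contractions, and we may assume that $X$ is $\bQ$-factorial. Call a base $Z$ \emph{intermediate} if $0<\dim Z<d$.

\emph{Step 1: there is an intermediate base, or $\Delta\neq0$.} Choose a base of least positive dimension. By Lemma \ref{bases} we may assume that it is given by a fibration $f:X\to Z$; we take $f=\mathrm{id}$ if there is no intermediate base. Apply induction to the generic fibre, and then $(*)$ and Proposition \ref{taucy}. After multiplying $T$ by a bounded integer and subtracting a torsion element of $\Pic^0(X)$, we may assume that $T$ is vertical. A multiple of $T$ is then the divisor of a function in $\bC(Z)$, so $T=f^*T_Z$ for a $\bQ$-divisor $T_Z\sim_\bQ0$.

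By Theorem \ref{oai}(4), there is a form $\omega$ of bounded degree $b$ with $\dv\omega+b\Delta=0$. For this form $a(E)=A_{X,\Delta}(E)>0$, so Lemma \ref{den} gives $t_Q\geq1/c$ for all $Q$. For a vertical divisor $E$ on $X$ we have $t_Q\leq1/w_E$. Hence $w_E\leq c$, and $c!\,T_Z$ is integral. If $K_Z\sim_\bQ0$, then $\dim Z<d$ and we finish by induction.

Otherwise, the variety $Z_1$ of Lemma \ref{bases}(2) is a point by minimality, so $Z'$ is Fano. The discriminant on $Z'$ is effective, so \eqref{cbf} and the negativity lemma give $A_{Z'}(Q)\geq t_Q\geq1/c$. The cyclic cover of $Z'$ defined by $c!\,T_Z$ is also a $\frac1c$-lc Fano variety. By \cite{B21}, both anticanonical volumes lie in a fixed finite set. So the degree of the cover, which is the order of $c!\,T_Z$, is bounded.

\emph{Step 2: reductions when $\Delta=0$.} The index one cover has bounded degree by Theorem \ref{oai}(4), and norms preserve $\Pic^0$. So we may assume that $K_X\sim0$, and then $X$ is canonical. Let $r$ be the order of $T$, and let $Y\to X$ be the associated cyclic cover, with group $G$. Using \cite[Corollary 1.4.3]{BCHM}, replace $X$ by a $\bQ$-factorial model extracting exactly those crepant divisors that are unramified in $\bC(Y)$. The pullback of $T$ is integral, the normalized cover $Y\to X$ is still quasi-\'etale, and now $Y$ is terminal.

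By Step 1 we may assume that $X$ has no intermediate base. If $q(X)>0$, the Albanese map is then birational, and we are done because torsion line bundles on an abelian variety lie in $\Pic^0$. So assume that $q(X)=0$. We will bound $r$.

\emph{Step 3: $W_s=Y^s/G$ is terminal for $s\geq2$.} Let $E$ be an exceptional divisor over $Y^s$, with inertia group $I\subset G$. The corresponding log discrepancy of $W_s$ is $A_{Y^s}(E)/|I|$. It exceeds $1$ if $I$ is trivial. Otherwise, as $I$ acts trivially on $\bC(E)$ and faithfully on each factor, $\ord_E$ has a non-trivial restriction $m_i\ord_{E_i}$ to the $i$-th factor. The inertia group of $E_i$ contains $I$, so $A_Y(E_i)\geq|I|$ because $X$ is canonical. Computing on a product of smooth models containing the $E_i$ gives $A_{Y^s}(E)\geq\sum m_iA_Y(E_i)\geq s|I|$.

\emph{Step 4: the bound.} Fix $H$ ample on $X$, and let $H_s$ be the pullback of $\sum\mathrm{pr}_i^*H$ under the quasi-\'etale map $W_s\to X^s$. We check the hypothesis of Lemma \ref{gap} for $W_s$ and $\Gamma=G^s\rtimes\mathfrak S_s$.

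Given an equivariant map $W_s\dashrightarrow Z$ as in that lemma, we may take $Z$ projective with a regular action. Let $D$ be the strict pullback of a general very ample divisor on $Z/\Gamma$. It comes from a symmetric divisor on $X^s$. As $q(X)=0$, that divisor is linearly equivalent to $\sum\mathrm{pr}_i^*D_1$ for some $D_1$ on $X$. We have $\kappa(D_1)>0$, so $D_1$ is big since there is no intermediate base. Thus $D$ is $\bQ$-Cartier and big. On a resolution $W'\to W_s$ mapping to $Z$, the pullback of $D$ is the sum of a vertical divisor and an effective exceptional divisor. The latter is therefore big on the general fibre. By Step 3, $K_{W'}$ is $\bQ$-linearly equivalent to a positive combination of all the exceptional divisors. So the general fibre is of general type, as required.

Now apply Lemma \ref{gap} to $W_4$ and $W_2$, and Lemma \ref{wr} to the cover $Y^2\to W_2$. With \eqref{ineq}, we obtain
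$$(H_4^{4d})^{1/4d}\leq\gamma(H_4)\lesssim\eps(H_4)\lesssim\gamma(H_2)\lesssim\eps(H_2)\leq(H_2^{2d})^{1/2d}.$$
Since $H_s^{sd}=r^{s-1}\frac{(sd)!}{(d!)^s}(H^d)^s$, this says that $r^{3/4d}\lesssim r^{1/2d}$. Hence $r$ is bounded.
\end{proof}

\section{Effective generalized nonvanishing}\label{s:eff}

Multiple fibres give $L$ unbounded denominators on the base, so \cite[Theorem 1.3]{BZ} does not apply directly. The following lemma replaces it.

\begin{lemma}\label{bir}
Fix $d$ and $c$. Let $Z$ be a smooth projective variety of dimension at most $d$, let $B=\sum b_QQ$ have snc support, and let $M$ be nef with $cM$ Cartier. Let $G$ be a big $\bQ$-divisor such that $K_Z+B+M$ and $G-(K_Z+B+M)$ are pseudo-effective. Assume that for each prime divisor $Q$ there is a positive integer $w_Q$ with
$$1-1/w_Q\leq b_Q<1,\qquad cw_Qb_Q\in\bZ,\qquad cw_Q\ord_QG\in\bZ .$$
Then $|\lfloor mG\rfloor|$ is birational for all positive multiples $m$ of some $m_0(d,c)$.
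\end{lemma}

\begin{proof}
The $b_Q$ lie in the DCC set $\Psi=\{1-\frac j{cw}:1\leq j\leq c,\ w\geq1\}$. Put $B'=\sum\min\{b_Q,1-\frac1l\}Q$. We claim that $K'=K_Z+B'+M$ is pseudo-effective for some $l=l(d,c)$.

If not, take counterexamples with $l\to\infty$, and run a $K'$-MMP to a Mori fibre space $Z_1\to Z_2$. The reduced divisor formed by the components with $b_Q\geq1-\frac1l$ has generalized lc threshold at least $1-\frac1l$ on $Z_1$ with respect to the remaining data. By the ACC \cite[Theorem 1.5]{BZ}, $(Z_1,B+M)$ is generalized lc for large $l$. Since $K_Z+B+M$ is pseudo-effective, $B-B'$ has a horizontal component, and $K'+\lambda(B-B')$ is numerically trivial over $Z_2$ for some $\lambda\in(0,1]$. On the general fibre the boundary coefficients lie in $\Psi\cup(1-\frac1l,1)$, and at least one lies in $(1-\frac1l,1)$. Along our sequence they form an infinite DCC set. This contradicts \cite[Theorem 1.6]{BZ} and proves the claim.

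Let $a=c\,(4l)!$ and $J=\lfloor aG\rfloor$. Then $aB'$ is integral. If $aG$ is not integral at $Q$, then $w_Q>2l$, so $\{aG\}\leq2l(B-B')$. As $G-(B-B')$ is pseudo-effective, so is $J-(a-2l)G$. Therefore $J$ is big, and $J-K'$ and $J-K_Z$ are pseudo-effective.

Choose a log resolution $\mu:Z'\to Z$ with $\mu^*J\sim_\bQ A+R$, where $A$ is ample, $R\geq0$, and $R$, $\mu_*^{-1}B'$ and the reduced exceptional divisor $E$ together have snc support. Put
$$J'=a\Bigl(K_{Z'}+\mu_*^{-1}B'+\bigl(1-\tfrac1l\bigr)E+\mu^*M+\tfrac1{2l}\bigl(\mu^*J-\lfloor R\rfloor\bigr)\Bigr).$$
This divisor is integral. It is big, because $(Z,B')$ is $\frac1l$-lc and $K'$ is pseudo-effective. Since $\mu^*M+\frac1{2l}A$ is ample, $J'/a$ is $\bQ$-linearly equivalent to the log canonical divisor of a $\frac1{2l}$-lc pair. Its minimal model $Z''$ is $\frac1{2l}$-lc, and there $J'$ is nef and big with $J'-K_{Z''}$ pseudo-effective. By \cite[Theorem 1.1]{B23}, $|m_1J'|$ is birational for a bounded $m_1$, and hence so is $|m_1\mu_*J'|$.

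Finally, $2aJ-\mu_*J'$ is pseudo-effective. So $m_2J-K_Z-(2d+1)m_1\mu_*J'$ is big for a bounded $m_2$. By \cite[Lemma 2.3.4]{HMX13}, $m_2J-K_Z$ is potentially birational and $|m_2J|$ is birational. Take $m_0=am_2$.
\end{proof}

Now let $(X,\Delta)$, $L$ and $p$ be as in Theorem \ref{pos}. We may assume that $X$ is $\bQ$-factorial. As in \cite{LP}, fix an integer $t>2dp$ and run a $(K_X+\Delta+tL)$-MMP with scaling. By the bound on the length of extremal rays, every step is $L$-trivial, and $pL$ stays nef and Cartier. By Theorem \ref{oai}(2), the MMP ends with a model $X^+$. By Theorem \ref{oai}(3), after adding an element of $\Pic^0(X)$ to $L$, the divisor $K_{X^+}+\Delta+tL$ is semiample. Let
$$f:X^+\to Z^+$$
be its fibration and $F$ the geometric generic fibre.

By Theorem \ref{oai}(1), $K_{X^+}+\Delta$ is $\bQ$-linearly equivalent to an effective divisor, which must be vertical because $L$ is nef. Hence $(F,\Delta_F)$ is Calabi--Yau and $L|_F\sim_\bQ0$. It follows that $\dim Z^+\geq\max\{k,n\}$. Moreover $\dim Z^+=\nu$, because
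$$\dim Z^+\leq\kappa(K_X+\Delta+L)\leq\nu\leq\kappa_\sigma(K_X+\Delta+tL)=\dim Z^+ .$$

\begin{proposition}\label{eng}
If $bL|_F\sim0$ for a multiple $b$ of $p$, then there is $m_0=m_0(d,b)$ such that $|m(K_X+\Delta+L)|$ is non-empty and defines a map birational to $f$, for all positive multiples $m$ of $m_0$.
\end{proposition}

\begin{proof}
By Theorem \ref{oai}(4), after replacing $b$ by a bounded multiple, there is a rational $b$-canonical form $\omega$ with $\dv\omega+b\Delta$ vertical on $X^+$. Take $t_Q$ and $c$ as in \eqref{cbf} and Lemma \ref{den}. After changing $bL$ by a principal divisor, $L$ is vertical on $X^+$. It is then vertical on a common resolution of $X$ and $X^+$, since the MMP is $L$-trivial.

On $X$ put $D=\frac1b\dv\omega+\Delta$, so that $bD\sim b(K_X+\Delta)$. For $b\mid m$ and $s\in\{0,1,t\}$, a rational function $h$ with $\dv h+m(D+sL)\geq0$ is constant on $F$, so it lies in $\bC(Z^+)$. Such a function exists for $s=0$ and some $m$. Hence the horizontal part of $D$ is effective. This settles the case where $Z^+$ is a point.

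Choose a smooth model $Z\to Z^+$ and an snc divisor $\Sigma$ on it such that:
\begin{itemize}
\item every vertical prime divisor of $X$ lies over a prime divisor of $Z$;
\item $M_Z$ is nef, and on a resolution $L$ is the pullback of a nef $\bQ$-divisor $L_Z$ supported on $\Sigma$;
\item for $Q\not\subset\Sigma$ we have $t_Q=1$, some divisor of $X$ lies over $Q$, and no such divisor occurs in $D$.
\end{itemize}
We define numbers $\delta_Q$ and $w_Q$ for the prime divisors $Q$ of $Z$. For $Q\not\subset\Sigma$, put $\delta_Q=0$ and $w_Q=1$. For $Q\subset\Sigma$ there are two cases.

(a) Some divisor $E$ of $X$ over $Q$ has $\ord_E(D)/w_E<t_Q$. Choose one minimizing this ratio, and put $\delta_Q=\ord_E(D)/w_E$ and $w_Q=w_E$. Note that $t_Q\leq a(E)/w_E\leq\delta_Q+1/w_Q$.

(b) Otherwise, take a divisor $E$ over $X$ computing $t_Q$. As $(X,\Delta)$ is klt, $\ord_ED=a(E)-A_{X,\Delta}(E)<w_Et_Q$. Put $\delta_Q=t_Q-1/w_Q$, with $w_Q$ so large and divisible that $\delta_Q\geq\ord_E(D)/w_E$ and $w_Q\ord_QL_Z\in\bZ$.

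Let $D_Z=\sum\delta_QQ$. In all cases, $w_E\delta_Q\leq\ord_ED$ for every divisor $E$ of $X$ lying over $Q$, and $w_E\delta_Q\geq\ord_ED$ for some divisor $E$ over $X$ lying over $Q$. Consequently
$$H^0(X,m(D+sL))=H^0(Z,\lfloor m(D_Z+sL_Z)\rfloor)\qquad(b\mid m,\ s=0,1,t).$$
So $D_Z$ is $\bQ$-effective and $D_Z+tL_Z$ is big, and hence $G=D_Z+L_Z$ is big. We have $D_Z=K_Z+B+M_Z$ with $b_Q=1-t_Q+\delta_Q\in[1-1/w_Q,1)$. By Lemma \ref{den} and the integrality of $bD$ and $bL$, the divisor $cM_Z$ is Cartier, and $cw_Q$ clears the denominators of $b_Q$, $\delta_Q$ and $\ord_QL_Z$. Now apply Lemma \ref{bir}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
By Proposition \ref{tors}, $NpL|_F$ is a torsion element of $\Pic^0(F)$ for a bounded $N$. Put $\tau=\tau(X^+/Z^+)$. By $(*)$ and the divisibility of $\Pic^0(X)$, after adding a torsion element of $\Pic^0(X)$ to $L$ we have $\tau NpL|_F\sim0$. This does not change $f$. By Proposition \ref{eng}, it suffices either to bound $\tau$ or to show that $pL|_F\sim0$. Let $\bV$ be the variation defining $\tau$; its rank is $2q(F)\leq2\dim F$.

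\emph{The bound in terms of $e$.} Run a $(K_{X^+}+\Delta)$-MMP to a good minimal model, with Iitaka fibration $X'\to S$. Since $K_{X^+}+\Delta$ is $\bQ$-linearly equivalent to an effective vertical divisor, the MMP is an isomorphism on $f^{-1}(U)$ for some affine open $U\subset Z^+$. There the map to $S$ contracts the fibres of $f$, so it factors through $U$. The general fibre $X'_s$ is a Calabi--Yau pair, and its open subset $f^{-1}(U_s)$ exhibits $U_s$ as a base. Proposition \ref{taucy} bounds $\tau(\bV|_{U_s})$. Lemma \ref{tau}(3) for $U\to S$ and Lemma \ref{tau}(2) on $S$ then bound $\tau$ in terms of $d$ and $e$.

\emph{The case $\nu\geq d-2$.} Here $\dim F\leq2$. If the period map of $\bV$ is constant, the monodromy is finite and Lemma \ref{tau}(1) applies. Assume that it is not constant.

Suppose that $\dim F=1$, or that $\dim F=2$ and the period map has rank at least two. Then $q(F)=\dim F$, so $F$ is birational to an abelian variety. On suitable smooth models, the line bundle $pL$ is $\bQ$-linearly equivalent to a pullback. Lemma \ref{rr} gives $pL|_F\sim0$.

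There remains the case where $\dim F=2$ and the period map has rank one. Its Stein factorization is a rational map from $Z^+$ to a curve $R$. This curve has genus at most $q$, hence gonality at most $q+1$. The monodromy along the fibres over $R$ is finite. The three parts of Lemma \ref{tau} bound $\tau$ in terms of $q$. This is the only case in which $q$ enters.
\end{proof}

\section{Counterexamples from families of abelian varieties}\label{s:ex}

The first example uses the standard description of torsors by the exponential sequence.

\begin{proposition}\label{ex3}
For every $N\geq3$ there are a smooth projective threefold $X$ with $\kappa(X)=1$ and a nef line bundle $L$ with $n(L)=1$, such that $m(K_X+L)$ is numerically equivalent to an effective integral divisor only if $N\mid m$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be a maximal order in an indefinite quaternion division algebra over $\bQ$. Let $\Gamma$ be the group of its units of norm one that are congruent to $1$ modulo $N$. The compact Shimura curve $C=\bH_1/\Gamma$ carries a projective abelian scheme $\cA$ of relative dimension two, with period lattice $\Lambda$, on which $\Gamma$ acts by multiplication.

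The group $H^2(C,\Lambda)$ is the group of coinvariants of $\Lambda$. It is finite, since $\gamma-1$ is invertible in the algebra for $\gamma\neq1$, and it surjects onto $\Lambda/N\Lambda$. So there are an invariant homomorphism $\chi:\Lambda\to\bZ/N$ and a class $\alpha\in H^2(C,\Lambda)$ such that $\chi(\alpha)\in H^2(C,\bZ/N)$ is the class of a point. In the exact sequence of analytic cohomology groups
$$H^1(C,\operatorname{Lie}\cA)\to H^1(C,\cA)\to H^2(C,\Lambda)\to0,$$
the first group is divisible. Hence $\alpha$ lifts to a torsion class.

Let $f:X\to C$ be the corresponding torsor. It has a finite \'etale map to $\cA$, so it is projective, and $K_X$ is the pullback of a divisor of positive degree on $C$. A torsor becomes trivial when pulled back to itself, so $f^*\alpha=0$. Thus the class of a fibre $F$ vanishes in $H^2(X,\bZ/N)$. By the Lefschetz $(1,1)$-theorem, there is a line bundle $L\equiv F/N$. An effective integral divisor numerically equivalent to $m(K_X+L)$ is vertical, hence a sum of fibres, as $f$ is smooth. This forces $N\mid m$.
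\end{proof}

The irregularity of these threefolds grows with $N$. To obtain simply connected examples, we use a Heisenberg group, extended so that it is generated by involutions.

\begin{lemma}\label{heis}
For every odd $N\geq3$ there are a simply connected smooth projective variety $X_1$, a fibration $X_1\to Z_1$ whose general fibre $F_1$ is an abelian threefold, and a line bundle $L_1$ on $X_1$ with the following properties. The restriction $L_1|_{F_1}$ has order $N$, and $NL_1$ is the pullback of an ample divisor under a surjection $X_1\to Z_1\to\bP^1$.
\end{lemma}

\begin{proof}
Let $\Lambda=\bZ^6$ have a symplectic basis $e_1,e_2,e_3,f_1,f_2,f_3$, and regard the Siegel space $\bH_3$ as a space of complex structures on $\Lambda_\bR$. Take a general complete intersection surface in the Satake compactification of $\cA_3$. It misses the boundary, which has codimension three. It meets the locus of products $\cA_1\times\cA_2$, which has codimension two. Let $S\subset\bH_3/\Gamma(N)$ and $\tilde S\subset\bH_3$ be its preimages, where $\Gamma(N)$ is the principal congruence subgroup. The surface $S$ is projective, and smooth by Bertini's theorem. By the Lefschetz theorem \cite[Part II, 1.2]{GM}, $\pi_1(S)=\Gamma(N)$, so $\tilde S$ is connected and simply connected. The universal family over $S$ is
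$$Y=(\Lambda_\bR\times\tilde S)/(N\Lambda\rtimes\Gamma(N)),$$
and $(\Lambda/N\Lambda)\rtimes\mathrm{Sp}_6(\bZ/N)$ acts on it.

Define $u,\iota\in\mathrm{GL}_3(\bZ)\subset\mathrm{Sp}_6(\bZ)$ by $ue_1=e_1+e_2$ and $\iota e_1=-e_1$, both fixing $e_2$ and $e_3$. Let $G$ be the group of automorphisms of $Y$ generated by $u$, $\iota$ and the translations $e_1,e_2$. The elements $e_1$ and $u$ generate a Heisenberg group $G_0$ of order $N^3$, of index two in $G$. Their commutator $e_2$ is central, and $\iota$ inverts both of them.

Thus $G$ is also the classical symmetry group of an elliptic normal curve $E\subset\bP^{N-1}$ with its line bundle $\cO_E(1)$ \cite{Hu}. Here $e_1$ and $u$ act by translations generating $E[N]$, and $\iota$ acts by $-1$. The element $e_2$ acts trivially on $E$, and by a primitive $N$-th root of unity on $\cO_E(1)$. Put
$$X_0=(Y\times E)/G\longrightarrow Z_0=(S\times E)/G\longrightarrow E/G=\bP^1 .$$
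The group $G_0$ acts freely on $Y\times E$, so all stabilizers in $G$ have order at most two. Hence $\cO_E(2)$ descends to a line bundle $L_0$ on $X_0$, and $NL_0$ is the pullback of an ample divisor on $\bP^1$. The general fibre of $X_0\to Z_0$ is $F_0=\Lambda_\bR/(N\Lambda+\bZ e_2)$. On it $L_0$ is flat, with monodromy trivial on $N\Lambda$ and of order $N$ on $e_2$.

Let $\Pi$ be the group of all lifts of elements of $G$ to the universal cover $\Lambda_\bR\times\tilde S\times\bC$ of $Y\times E$. By \cite{Ar}, $\pi_1(X_0)=\Pi/\Pi_0$, where $\Pi_0$ is the normal subgroup generated by the elements that have a fixed point. The element $\tilde\iota=(\iota,-1)$ has one, because $\tilde S$ meets $\bH_1\times\bH_2$. We draw two conclusions.

First, $\Pi_0$ has finite index. Commutators with $\tilde\iota$ show that it contains $2\pi_1(E)$ and the translation $2Ne_1$. The $\Gamma(N)$-conjugates of this translation span a sublattice of finite index in $\Lambda$. The image of $\Pi_0$ in $\langle\Gamma(N),u,\iota\rangle$ is a non-central normal subgroup, so it has finite index by the normal subgroup theorem \cite{Ma}.

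Second, let $\tilde e_1,\tilde u\in\Pi$ act as $e_1,u$ on $\Lambda_\bR\times\tilde S$. Both act on $\bC$ by translations. The commutator $[\tilde e_1,\tilde\iota]\in\Pi_0$ acts as $2e_1$ on $\Lambda_\bR\times\tilde S$ and by a translation on $\bC$. So $[\tilde u,[\tilde e_1,\tilde\iota]]\in\Pi_0$ is the translation $2e_2$, acting trivially on $\bC$. Therefore the loop $2e_2$ in $F_0$ is contractible in $X_0$.

Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{K93}. Let $X_1$ be the universal cover of a resolution of $X_0$ that is an isomorphism over the smooth locus. It is a finite cover. Let $X_1\to Z_1$ be the Stein factorization of $X_1\to Z_0$, and let $L_1$ be the pullback of $L_0$. The general fibre $F_1$ is an \'etale cover of $F_0$ with $2e_2\in\pi_1(F_1)$. As $N$ is odd, $L_1|_{F_1}$ has order $N$.
\end{proof}

\begin{proposition}\label{ex5}
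Let $k\geq2$, $1\leq n\leq k$ and $q\geq0$, and let $C$ be a smooth projective curve of genus $q$. For every odd $N\geq3$ there are a smooth projective variety $X$ with
$$\dim X=k+3,\qquad\kappa(X)=k,\qquad\pi_1(X)\cong\pi_1(C),$$
and a semiample line bundle $L$ with $n(L)=n$, such that $m(K_X+L)$ is numerically equivalent to an effective integral divisor only if $N\mid m$.
\end{proposition}

\begin{proof}
Multiply $X_1\to Z_1$ by $\bP^{n-1}\times\bP^k\times C$ to obtain $X_2\to Z_2$. Let $L$ be the sum of the pullbacks of $L_1$ and $\cO_{\bP^{n-1}}(1)$. Choose a smooth open set $U\subset Z_2$ over which the fibration is smooth. Choose a resolution $Z'\to Z_2$ such that every vertical divisor of $X_2$ lies over a divisor of $Z'$, and a smooth model $X'\to X_2$ with a morphism $f:X'\to Z'$. Both can be taken to be isomorphisms over $U$.

Let $Z\subset Z'$ be a general $k$-dimensional complete intersection of sufficiently ample divisors, and put $X=f^{-1}(Z)$. This is a smooth connected variety. Its general fibre over $Z$ is $F_1$, and adjunction gives $\kappa(X)=k$. Since $k\geq n$, the variety $Z$ surjects onto $\bP^1\times\bP^{n-1}$, so $n(L|_X)=n$.

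As $k\geq2$, the pair $(U,U\cap Z)$ is $2$-connected \cite[Part II, 1.2]{GM}. The map $f$ is a fibre bundle over $U$, so $\pi_1(f^{-1}(U\cap Z))\cong\pi_1(f^{-1}(U))$. The kernel of $\pi_1(f^{-1}(U))\to\pi_1(X_2)$ is normally generated by meridians of vertical divisors of $X_2$. By the choice of $Z'$, the strict transform of each such divisor meets $X$ transversally at some general point. So a conjugate of each meridian lies in $X$ and is contractible there. It follows that $\pi_1(X)\cong\pi_1(X_2)=\pi_1(C)$.

In particular, $\pi_1(F_1)\to\pi_1(X)$ is trivial. Every numerically trivial line bundle on $X$ is flat, hence trivial on $F_1$. If $m(K_X+L)\equiv D$ with $D$ effective and integral, then $D|_{F_1}=0$ on a general fibre. Thus $mL|_{F_1}\sim0$, and $N\mid m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $n=0$, then $L\equiv0$. We may take $L=0$, and no twist is needed by Theorem \ref{oai}(1). Proposition \ref{eng} then applies with $b=p$. The other positive cases follow from Theorem \ref{pos}: we have $\nu\geq\max\{k,n\}$, while $e=1$ if $k=0$ and $e\leq q+1$ if $k=1$.

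The remaining cases of (2) are those with $1\leq k,n\leq d-2$. Multiply the threefold of Proposition \ref{ex3} by $k-1$ curves of genus two and $d-k-2$ elliptic curves. Add to $L$ ample divisors from $n-1$ of these curves.

The remaining cases of (1) are those with $2\leq k\leq d-3$ and $1\leq n\leq d-3$. Take the variety of Proposition \ref{ex5} with nef dimension $\min\{k,n\}$. Multiply it by $d-k-3$ copies of $\bP^1$, each with four points of coefficient $\frac12$ as boundary. Add to $L$ ample divisors from $\max\{0,n-k\}$ of these copies.

In both constructions the invariants are the required ones, and we can take $p=2$. Restricting an effective divisor to a general copy of the first factor shows that $N\mid m$. Since $N$ is arbitrarily large, there is no uniform $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sc}]
On a simply connected smooth projective variety, $q=0$, and numerical and linear equivalence of divisors agree. If $d\leq4$, then $k\leq1$ or $k\geq d-2$, so Theorem \ref{main}(1) applies. If $d\geq5$, use Proposition \ref{ex5} with $k=d-3$, $n=1$ and $q=0$.
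\end{proof}

\begin{remark}
Our constants are not explicit. In Proposition \ref{ex3} we have $q(X)=g(C)=O(N^3)$, so the best bound for threefolds grows at least like $q^{1/3}$ along a sequence of values of $q$. We do not know its exact order of growth.
\end{remark}

\end{document}
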